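\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cox}{\mathsf{h}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Exp}{\operatorname{Exp}}

\begin{document}

\begin{abstract}
We compute the Hilbert series of the zeroth Poisson homology $HP_0$ of a quasihomogeneous isolated surface singularity in three-dimensional space, in every characteristic $p$. Chen, Etingof, Jordan, and Zhang found this series for sufficiently large $p$, and conjectured that their formula is valid for $p>2d-a-b-c$, where $d$ is the degree and $a,b,c$ are the weights. Our result proves the conjecture and gives the answer at all remaining primes. We also compute $HP_0$ of the $n$-th symmetric power of 1) a symplectic vector space, for $p>n$, 2) a Kleinian singularity, for $p$ greater than $n$ times the Coxeter number, and 3) any surface as above whose equation is monic in one variable, for $p$ above an explicit bound. Finally, we disprove the conjecture of the same authors on general quotient singularities, and answer their question on the dependence on $p$ in the negative.
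\end{abstract}

\title{Poisson traces in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The {\it zeroth Poisson homology} of a Poisson algebra $A$ is the space $HP_0(A)=A/\{A,A\}$. Linear functionals on this space are called {\it Poisson traces}.

In characteristic zero, Alev and Lambre \cite{AL} identified $HP_0$ of a quasihomogeneous isolated surface singularity with its Jacobi ring. Etingof and Schedler computed $HP_0$ for symmetric powers of these surfaces \cite{ES1} and of symplectic varieties \cite{ES2}, and they developed a general approach through $\mathcal D$-modules \cite{ES3}. In characteristic $p$ the space is usually infinite dimensional. Chen, Etingof, Jordan, and Zhang \cite{CEJZ} found its Hilbert series for the above surfaces and for symplectic quotient singularities, assuming that $p$ is large. Their method, reduction of $\mathcal D$-modules modulo $p$, gives no bound on $p$. They conjectured bounds in both cases (\cite[Conjectures 5.1 and 5.4]{CEJZ}) and proved them for Kleinian surfaces. They also asked whether, for large $p$, the Hilbert series always depends on $p$ only through the substitution $t\mapsto t^p$ (\cite[Question 2.11]{CEJZ}). We know of no later work on these problems. The purpose of this paper is to settle all three.

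Our first main result gives the Hilbert series for a quasihomogeneous isolated surface singularity in every characteristic, including those which divide the degree or the weights. It implies Conjecture 5.1, and shows that for cones over plane curves the conjectured range of primes is exactly the range in which the formula of \cite{CEJZ} is true.

Our second main result concerns symmetric powers. For symplectic vector spaces and Kleinian singularities we prove the formulas of \cite{CEJZ} in the full range predicted by Conjecture 5.4. We also treat symmetric powers of non-Kleinian surfaces, for which no formula was known even for large $p$.

Our third main result is that Conjecture 5.4 is nevertheless false, already for abelian groups of exponent $6$. The primes at which it fails can be exponentially larger than the conjectured bound. A second example answers Question 2.11 in the negative.

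The paper is organized as follows. Section 2 contains notation and two lemmas on symmetric powers. In Section 3 we state the theorems and give examples. The theorem on surfaces is proved in Section 4, and the theorems on symmetric powers in Sections 5 and 6. In Section 7 we construct the counterexamples.

\section{Preliminaries}

\subsection{Conventions}

Let $\F$ be an algebraically closed field of characteristic $p>0$. (The dimensions we compute do not change under field extension.) We call the grading on a Poisson algebra the {\it weight}. For a graded space $Y$ we write $h_Y(t)=\sum_m\dim Y[m]\,t^m$, and $Y^\vee$ for the graded dual, in which $Y[m]^*$ is given weight $m$. Inequalities between series are coefficientwise. We put $H_A(t)=h_{HP_0(A)}(t)$ and
$$
\Exp\Big(\sum_{j,m}\gamma_{j,m}s^jt^m\Big)=\prod_{j,m}(1-s^jt^m)^{-\gamma_{j,m}}.
$$

\subsection{Quasihomogeneous surfaces}\label{surf}

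Give $x,y,z$ positive weights $a,b,c$. Let $Q\in(x,y,z)^2\subset \F[x,y,z]$ be homogeneous of weight $d$, and suppose that the origin is the only singular point of the scheme $X=\{Q=0\}$. Then $A=\F[x,y,z]/(Q)$ is a normal domain. The Poisson bracket
$$
\{x,y\}=Q_z,\quad \{y,z\}=Q_x,\quad \{z,x\}=Q_y
$$
has weight $\delta:=d-a-b-c$. Define $h_m$ and $j_m$ for $m\in\Z$ by
\begin{gather*}
\sum_m h_mt^m=h_A(t)=\frac{1-t^d}{(1-t^a)(1-t^b)(1-t^c)},\\
\sum_m j_mt^m=J(t):=\frac{(1-t^{d-a})(1-t^{d-b})(1-t^{d-c})}{(1-t^a)(1-t^b)(1-t^c)},
\end{gather*}
and set
$$
\Theta(t)=\sum_{k\ge1}(h_{\delta+k}+h_{\delta-k})t^k .
$$
This is the function called $f$ in \cite[Theorem 3.3]{CEJZ}. That theorem says that if $Q$ is the reduction of a fixed polynomial modulo a sufficiently large prime, then
\begin{equation}\label{old}
H_A(t)=J(t)+t^\delta\Theta(t^p).
\end{equation}

Lift the nonzero coefficients of $Q$ to the Witt vectors of $\F$. By Nakayama's lemma, the quotient by the lifted polynomial and its partial derivatives vanishes in large weights. So we get an isolated singularity in characteristic zero, whose Jacobi ring has Hilbert series $J(t)$. In particular, $J$ is a monic polynomial of degree $d+2\delta\ge0$ with nonnegative coefficients.

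\subsection{Symmetric powers and invariant polynomials}\label{sym}

Let $A$ be a nonnegatively graded Poisson algebra with finite dimensional components and homogeneous bracket, and let $A^{(n)}=(A^{\otimes n})^{S_n}$. We regard $R=\Sym(A^\vee)$ as an algebra of polynomial functions of $f\in A$. The word {\it degree} refers to the polynomial degree in $R$. The Lie algebra $A$ acts on $R$ by derivations, and we denote the invariants by $R^A$. The following reformulation is from \cite{ES1}.

\begin{lemma}\label{inv}
If $n<p$, then $HP_0(A^{(n)})^\vee=R^A_n$.
\end{lemma}

\begin{proof}
Since $n!$ is invertible, $A^{(n)}$ is generated by the elements $\sum_i 1\otimes\dots\otimes g\otimes\dots\otimes1$, with $g\in A$ in the $i$-th place. By the identity $\{uv,w\}=\{u,vw\}+\{v,uw\}$, brackets with these elements span $\{A^{(n)},A^{(n)}\}$. So traces are invariant symmetric $n$-linear forms on $A$, and it remains to apply polarization.
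\end{proof}

Define an $R$-module, graded by the degree in $R$, by
$$
\KK=\{\Phi\in R\otimes A^\vee:\ \Phi(f)(\{f,g\})=0\text{ for all }f,g\in A\}.
$$
A polynomial $F$ is invariant if and only if $\dd F\in\KK$. For example, each trace $\lambda\in HP_0(A)^\vee$ gives invariants
$$
I_{j,\lambda}(f)=\lambda(f^j),\qquad \dd I_{j,\lambda}(f)=j\,\lambda(f^{j-1}\,\cdot\,).
$$

\begin{lemma}\label{euler}
Let $n<p$. Let $I_\nu$ be homogeneous invariants of positive degree such that the $\dd I_\nu$ satisfy no nontrivial $R$-linear relation of degree less than $n$.

(i) If $F\in R^A_j$, $j\le n$, and $\dd F=\sum c_\nu \dd I_\nu$ is a homogeneous expression, then the $c_\nu$ are invariant, and $jF=\sum(\deg I_\nu)c_\nu I_\nu$.

(ii) The monomials in the $I_\nu$ of degree at most $n$ are linearly independent.
\end{lemma}

\begin{proof}
(i) Acting by $g\in A$ gives $\sum (g\cdot c_\nu)\dd I_\nu=0$, so $g\cdot c_\nu=0$. The formula follows from Euler's identity.

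(ii) Take a nonzero relation $P(I)=0$ of least degree. Differentiating it, we find that each $\partial P/\partial I_\nu$ is a relation, hence is the zero polynomial. This is impossible, as the degree of $P$ is positive and less than $p$.
\end{proof}

\section{Main results}

\subsection{Quasihomogeneous isolated surface singularities}

Let $A$ be as in Subsection \ref{surf}. Dividing the weights by a common factor only rescales the grading, so the assumption in the next theorem costs nothing.

\begin{theorem}\label{th1}
Suppose that $p$ does not divide all of $a,b,c$. Then $\dim HP_0(A)[m]=j_m$, unless $m=\delta+pk$ with $k\ge1$. The remaining dimensions $b_k=\dim HP_0(A)[\delta+pk]$ are as follows.

(i) If $p\nmid d$ or $p\nmid abc$, then
$$
b_k=h_{\delta+k}+h_{\delta-k}-h_{\delta-pk}.
$$

(ii) If $p$ divides $d$ and exactly one weight, say $c$, then
$$
b_k=h_{\delta+k}+h_{\delta-k}-h_{\delta-pk}+\varepsilon_k,
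$$
where $\varepsilon_k=1$ if $c\mid pk$, $c\nmid k$ and $pk<d$, and $\varepsilon_k=0$ otherwise.

(iii) If $p$ divides two weights, say $b$ and $c$, then $p\mid d$ and
$$
b_k=h_{\delta+k}+h_{\delta+a-k}-h_{\delta+a-pk}.
$$
\end{theorem}

Thus the Hilbert series depends only on $a,b,c,d$ and $p$.

\begin{corollary}\label{cor1}
In case (i),
\begin{equation}\label{new}
H_A(t)=J(t)+t^\delta\Theta(t^p)-\sum_{k\ge1}(j_{\delta+pk}+h_{\delta-pk})\,t^{\delta+pk}.
\end{equation}
For arbitrary weights, formula \eqref{old} holds whenever $p>2d-a-b-c$. That is, \cite[Conjecture 5.1]{CEJZ} is true.
\end{corollary}

\begin{proof}
Formula \eqref{new} restates the theorem. Let $p>2d-a-b-c=d+\delta$. Since $d+2\delta\ge0$, we have $p>d+\delta\ge d/2$. So $p$ does not divide $d+\delta$, and hence does not divide all the weights. In cases (ii) and (iii), $Q$ contains a nonlinear monomial in the variables of weight divisible by $p$ (see Section \ref{pf1}). This would force $d\ge2p$, so we are in case (i). The sum in \eqref{new} vanishes, because $\delta+p>\deg J$ and $\delta-p<0$.
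\end{proof}

\begin{example}
For the cone over a smooth plane curve of degree $d\ge2$, we are always in case (i), and $j_m>0$ for $0\le m\le 3d-6$. So \eqref{old} holds {\it if and only if} $p>2d-3$.
\end{example}

\begin{example}\label{kle}
A Kleinian singularity with Coxeter number $\cox$ and exponents $m_i$ has an equation $z^2=q(x,y)$, with $d=2\cox$, $c=\cox$ and $\delta=-2$. Here $J(t)=\sum_i t^{2m_i-2}$ and $\Theta(t)=t^2h_A(t)$. If $p\nmid 2\cox$, then \eqref{old} holds if and only if $p$ divides no exponent. In particular it holds for $p>\cox$, which is \cite[Theorem 5.6]{CEJZ}. For $E_8$ and $p\ge7$, it fails exactly for $p=7,11,13,17,19,23,29$.
\end{example}

\subsection{Symmetric powers}

\begin{theorem}\label{th2}
Let $\OO$ be the algebra of functions on a symplectic vector space of dimension $2r$. If $p>n$, then $H_{\OO^{(n)}}(t)$ is the coefficient of $s^n$ in
$$
\Exp\Big(\sum_{j\ge1}s^j\,\frac{t^{2r(p-1)}}{(1-t^p)^{2r}}\Big).
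$$
\end{theorem}

For large $p$ this is \cite[Proposition 3.13]{CEJZ}. The formula is false for $p=n$: then linear invariants Poisson commute, so $HP_0$ is nonzero in weight $0$.

\begin{theorem}\label{th3}
Let $A$ be as in Subsection \ref{surf}, and suppose that $Q$ contains a pure power of one of the variables. If $p>nd+\max(\delta,0)$, then $H_{A^{(n)}}(t)$ is the coefficient of $s^n$ in
$$
\Exp\Big(\sum_{j\ge1}s^j\gamma_j(t)\Big),\qquad \gamma_j(t):=t^{(j-1)d}J(t)+t^\delta\Theta(t^p).
$$
For the Kleinian singularities of Example \ref{kle}, it suffices that $p>n\cox$.
\end{theorem}

The Kleinian case for large $p$ is \cite[Proposition 3.17]{CEJZ}. The hypothesis on $Q$ also holds for $x^i+y^j+z^k$ and, after a linear change of variables, for the cone over any smooth plane curve.

\subsection{Quotient singularities}

Let $V$ be a symplectic vector space over a number field, $G\subset Sp(V)$ a finite group, and $A=\OO_V^G$. A subscript $\mathfrak p$ denotes reduction at a prime over $p$. For a stabilizer $K$ of a point of $V$, let $A_K$ be the algebra of $K$-invariant functions on the symplectic complement of $V^K$, and let $N(K)$ be the normalizer of $K$. By \cite[Corollary 3.8]{CEJZ}, for large $p$ we have an isomorphism of graded spaces
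\begin{equation}\label{quot}
HP_0(A_{\mathfrak p})\cong\bigoplus_{K}\Big(HP_0(A_K)_{\mathfrak p}\otimes H^{\dim V^K}_{DR}(V^K_{\mathfrak p})\Big)^{N(K)/K},
\end{equation}
where $K$ runs over stabilizers up to conjugacy. Let $D$ be the largest weight occurring in the characteristic zero spaces $HP_0(A_K)$. Conjecture 5.4 of \cite{CEJZ} states that the resulting formula for the Hilbert series, \cite[(3.10)]{CEJZ}, holds whenever $p\nmid|G|$ and $p>D/2+1$.

For $G=S_n$ this range is $p>n$. For $G=S_n\ltimes\Gamma^n$, with $\Gamma\subset SL_2$ nontrivial, we have $D=2n\cox-4$ by \cite{ES1}, and the range is $p>n\cox$. So Theorems \ref{th2} and \ref{th3} prove the conjecture for these groups. In general it is false.

\begin{theorem}\label{th4}
There is an absolute constant $C$ with the following property. For each prime $p\ge5$ there exist $n\le C\log p$ and an abelian group $G\subset Sp_{2n}$ of exponent dividing $6$, such that $V^G=0$, $D\le 8n$, and
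$$
\dim HP_0(A_{\mathfrak p})[2n-2]>\dim HP_0(A)[2n-2].
$$
\end{theorem}

In weights below $2p-2$, only $K=G$ contributes to \eqref{quot} or to \cite[(3.10)]{CEJZ}, so both predict the characteristic zero dimension. Hence the conjecture has a counterexample at every sufficiently large prime, and no bound polynomial in $D$ and $\dim V$ can repair it.

For a graded Poisson algebra with finitely many symplectic leaves and large $p$, one has $H_{A_{\mathfrak p}}(t)=\sum_j t^{m_j}f_{j,\mathfrak p}(t^p)$ with fixed integers $m_j$. Question 2.11 of \cite{CEJZ} asks whether the $f_{j,\mathfrak p}$ are eventually independent of $\mathfrak p$. The answer is no.

\begin{theorem}\label{th5}
There is a group $G\subset Sp_{12}$ of order $625$ such that, for large $p$,
$$
\dim HP_0(A_{\mathfrak p})[3p+2]=\begin{cases}2,&p\equiv\pm1\pmod 5,\\ 4,&p\equiv\pm2\pmod5.\end{cases}
$$
\end{theorem}

This also shows that \cite[(3.10)]{CEJZ} needs a correction even for large $p$. In passing from \eqref{quot} to characters, one must replace the representation $V^K$ by its Frobenius twist.

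\begin{remark}
We do not compute $HP_0$ of symmetric powers below the bounds in Theorems \ref{th2} and \ref{th3}, or for equations without a pure power, such as $x^iy+y^jz+z^kx$. Nor do we give an explicit bound on $p$ for \eqref{quot} with arbitrary $G$.
\end{remark}

\section{Proof of Theorem \ref{th1}}\label{pf1}

The greatest common divisor of the weights is prime to $p$, and the statement is unchanged when we divide by it. So we assume that it is $1$.

Let $\omega$ be the rational $2$-form with $\dd f\wedge\dd g=\{f,g\}\omega$. It has weight $-\delta$. The module $\Omega^1$ of K\"ahler differentials of $A$ has a resolution
$$
0\to A(-d)\to A(-a)\oplus A(-b)\oplus A(-c)\to\Omega^1\to0 .
$$
Thus it has positive depth at the origin. It is locally free elsewhere, so it embeds in the space of rational $1$-forms. We have $\{A,A\}\omega=\dd\Omega^1$, and therefore
$$
\dim HP_0(A)[\delta+m]=h_{\delta+m}-\dim \dd(\Omega^1[m]).
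$$
Let $\iota$ be contraction with the Euler field, so that $\iota\dd+\dd\iota=m$ on forms of weight $m$. The Euler field is nonzero, so $\iota$ is injective on rational $2$-forms. Put $I=\iota(\Omega^1)$. This is the ideal generated by the variables whose weight is prime to $p$. Let $A^p$ be the subalgebra of $p$-th powers, and set $r_k=\dim\big(A/(I+A^p)\big)[pk]$.

\begin{lemma}\label{cartan}
(i) If $m\le0$ or $p\nmid m$, then $\dim HP_0(A)[\delta+m]=j_{\delta+m}$.

(ii) For $k\ge1$ we have $b_k=h_{\delta+pk}-h_{pk}+h_k+r_k$.
\end{lemma}

\begin{proof}
(i) Let $w_m=\dim\Omega^1[m]$, so that $\sum w_mt^m=(t^a+t^b+t^c-t^d)h_A(t)$. Clearing denominators, one checks that
$$
J(t)=h_A(t)+t^\delta\Big(h_A(t)-1-\sum_m w_mt^m\Big).
$$
For $m\le0$ we have $\Omega^1[m]=0$, and the claim follows. If $p\nmid m$, then $\dd$ is injective on $A[m]$, and every closed $\eta\in\Omega^1[m]$ equals $\dd(\iota\eta/m)$. So $\dim\dd(\Omega^1[m])=w_m-h_m$, as required.

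(ii) In weight $pk$ we have $\iota\dd=-\dd\iota$. Hence $\iota$ maps $\dd(\Omega^1[pk])$ isomorphically onto $\dd(I[pk])$. The kernel of $\dd$ on the fraction field consists of the $p$-th powers. As $A$ is normal, its kernel on $A$ is $A^p$. So $\dd(I[pk])\cong\big((I+A^p)/A^p\big)[pk]$, which has dimension $h_{pk}-r_k-h_k$.
\end{proof}

Part (i) is essentially the argument of \cite[Remark 3.2]{CEJZ}. For large $p$, the expression in (ii) is obtained in \cite[Section 4]{CEJZ} from $\mathcal D$-modules and then simplified using residues. We use the Riemann--Roch theorem instead, since it applies to every $p$.

The points $P$ of the curve $\mathcal C=\operatorname{Proj}A$ are the $\mathbb G_m$-orbits in $X\setminus0$. Let $e_P$ be the greatest common divisor of the weights of the variables which are nonzero on $P$, and put
$$
\nu_k=\#\{P:\ e_P\mid pk,\ e_P\nmid k\}.
$$
Only points with $p\mid e_P$ can contribute to $\nu_k$.

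\begin{lemma}\label{rr}
We have $b_k=h_{\delta+k}+h_{\delta-k}-h_{\delta-pk}+r_k-\nu_k$.
\end{lemma}

\begin{proof}
We use Demazure's description of normal graded rings, which is valid in any characteristic \cite{D,W}. The curve $\mathcal C$ is smooth, and it carries an ample $\mathbb Q$-divisor $\Delta$, whose coefficient at $P$ has denominator $e_P$, such that for all $m\in\Z$
$$
A[m]=H^0(\mathcal C,\lfloor m\Delta\rfloor),\qquad H^2_{\mathfrak m}(A)[m]=H^1(\mathcal C,\lfloor m\Delta\rfloor).
$$
Here $\mathfrak m=(x,y,z)$. By local duality the second space has dimension $h_{\delta-m}$. Thus $h_m-h_{\delta-m}=\deg\lfloor m\Delta\rfloor+1-g$, where $g$ is the genus. Adding these identities for $m$ and $-m$, with $m\ge1$, we get
$$
h_m-h_{\delta-m}-h_{\delta+m}=2-2g-\#\{P:\ e_P\nmid m\}.
$$
Subtract the case $m=k$ from the case $m=pk$, and use Lemma \ref{cartan}(ii).
\end{proof}

It remains to find $r_k-\nu_k$. If $p\nmid abc$, then $I=\mathfrak m$ and $r_k=\nu_k=0$.

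Suppose that $p$ divides only the weight $c$. Then $A/I=\F[z]/(Q(0,0,z))$, and the $z$-axis is the only possible orbit with $p\mid e_P$. If $p\nmid d$, then $Q(0,0,z)=0$. In this case $r_k$ and $\nu_k$ both equal $1$ when $c\mid pk$ and $c\nmid k$, and both vanish otherwise. If $p\mid d$, then $Q$ has no monomials $z^ix$ or $z^iy$. So it must contain $z^{d/c}$, for otherwise $X$ would be singular along the $z$-axis. Then $\nu_k=0$. The space $A/(I+A^p)$ has a basis of the $z^i$ with $i<d/c$ and $p\nmid i$, so $r_k=\varepsilon_k$.

Finally, suppose that $p$ divides $b$ and $c$. Since $Q$ is irreducible, $Q_0=Q(0,y,z)$ is nonzero. Hence $p\mid d$ and $Q\in\F[x^p,y,z]$. A repeated factor of $Q_0$ would give a curve of singular points, so $\bar A=A/I=\F[y,z]/(Q_0)$ is reduced. Writing $\bar h_m=\dim\bar A[m]=h_m-h_{m-a}$, we get $r_k=\bar h_{pk}-\bar h_k$.

The orbits with $p\mid e_P$ are those in the plane $x=0$. Inverting a homogeneous nonzerodivisor of positive weight turns $\bar A$ into $\prod_P\F[u_P^{\pm1}]$, where $P$ runs over these orbits and $u_P$ has weight $e_P$. The quotient of this ring by $\bar A$ is $H^1_{\mathfrak m}(\bar A)$. So local duality gives
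$$
\bar h_m+\bar h_{\delta+a-m}=\#\{P\subset\{x=0\}:\ e_P\mid m\}.
$$
Taking $m=pk$ and $m=k$, we find $r_k-\nu_k=\bar h_{\delta+a-k}-\bar h_{\delta+a-pk}$. With Lemma \ref{rr}, this gives (iii). Theorem \ref{th1} is proved.

\section{Proof of Theorem \ref{th2}}

Write $\OO=\F[x_1,\dots,x_r,y_1,\dots,y_r]$, with $\{x_i,y_i\}=1$, and let $\OO'$ be the subalgebra of $p$-th powers. We first work in the truncated Poisson algebra $B=\OO/(x_i^p,y_i^p)$. The next lemma uses a codimension two argument of the kind that goes back to Kostant; for such arguments in characteristic $p$, see \cite{S}. The derivation in Step 2 is familiar from Premet's work \cite{P}.

\begin{lemma}\label{cent}
Let $\Phi:B\to B$ be a homogeneous polynomial map of degree $m<p$ such that $\{f,\Phi(f)\}=0$. Then $\Phi(f)=\sum_{j=0}^mc_j(f)f^j$ for unique polynomial functions $c_j:B\to\F$ of degree $m-j$.
\end{lemma}

\begin{proof}
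Uniqueness holds because $1,f,\dots,f^{p-1}$ are linearly independent for $f=x_1$, and hence for generic $f$. Put $\xi_f=\{f,\cdot\}$. The free $B$-module $\operatorname{Der}B$ has a symplectic form $\omega$ with $\omega(\xi_g,\eta)=\eta(g)$.

{\it Step 1. The fields $\xi_f^{p^i}$, $i\ge0$, are pairwise orthogonal.} Lift $f$ to $\OO$, and write $\omega=\dd\theta$ there. A vector field $\eta$ is Hamiltonian if and only if the Lie derivative $L_\eta\theta$ is exact. Since $L_{\eta^p}=L_\eta^p$, we conclude that $\xi_f^{p^i}=\xi_{f_i}$ for some $f_i$. Now $\xi_f(f_i)=-\xi_f^{p^i}(f)=0$, so $\omega(\xi_f^{p^i},\xi_f^{p^j})=\xi_f^{p^j}(f_i)=0$.

Call $f$ {\it regular} if the values at the origin of $\xi_f,\xi_f^p,\dots,\xi_f^{p^{r-1}}$ are linearly independent. These fields then span a Lagrangian direct summand of $\operatorname{Der}B$.

{\it Step 2. The closed cone of nonregular elements has codimension at least $2$.} Let
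$$
f_+=\sum_{j=1}^r(x_1\cdots x_{j-1})^{p-1}y_j .
$$
On the subalgebra generated by the $x_j$, the field $\xi_{f_+}$ acts as $-\sum_j(x_1\cdots x_{j-1})^{p-1}\partial_{x_j}$. Give $x_j$ the auxiliary degree $p^{j-1}$. This subalgebra has one monomial in each degree from $0$ to $p^r-1$, and $\xi_{f_+}$ sends each nonconstant monomial to a nonzero multiple of the preceding one. So $\xi_{f_+}^{p^i}(x_j)$ has a nonzero constant term exactly when $j=i+1$. Thus $f_+$ is regular, and so is the element $f_-$ obtained from it by exchanging the $x_j$ with the $y_j$.

The Poisson automorphism $x_j\mapsto\tau^{p^{j-1}}x_j$, $y_j\mapsto\tau^{-p^{j-1}}y_j$ multiplies $f_\pm$ by $\tau^{\mp1}$. So the elements $f_++\epsilon f_-$ with $\epsilon\ne0$ are all conjugate up to scalars. Regularity is an open condition, so they are all regular. Hence the plane spanned by $f_+$ and $f_-$ meets the nonregular cone only at $0$, which proves the claim.

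{\it Step 3.} The field $\xi_{\Phi(f)}$ is orthogonal to every $\xi_f^{p^i}$. So for regular $f$ we have a unique expression
$$
\xi_{\Phi(f)}=\sum_{i=0}^{r-1}\beta_i(f)\,\xi_f^{p^i},\qquad \beta_i(f)\in B.
$$
By Cramer's rule the $\beta_i$ are morphisms on the regular locus, and by Step 2 they extend to polynomial maps $B\to B$. The map $\beta_i$ has degree $m-p^i$, so it vanishes for $i\ge1$. Therefore $\xi_{\Phi(f)}=\beta_0(f)\xi_f$, with $\beta_0=0$ if $m=0$. Since $\xi_{\Phi(f)}$ commutes with $\xi_f$, we get $\{f,\beta_0(f)\}=0$ for regular $f$, and so for all $f$.

By induction on $m$, $\beta_0(f)=\sum_{j<m}c'_j(f)f^j$. Then $\Phi(f)-\sum_{j<m}c'_j(f)f^{j+1}/(j+1)$ has zero Hamiltonian field, so it is a scalar in $B$.
\end{proof}

The monomials with exponents less than $p$ form an $\OO'$-basis of $\OO$. Let $\int:\OO\to\OO'$ take the coefficient of $\prod_i(x_iy_i)^{p-1}$. Its kernel is $\{\OO,\OO\}$, so the space of traces is identified with $E=(\OO')^\vee$. As a subspace of $\OO^\vee$, it has Hilbert series $t^{2r(p-1)}/(1-t^p)^{2r}$. The pairing $\int fg$ is perfect and invariant, so $\OO^\vee=\OO\otimes_{\OO'}E$.

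Use the notation of Subsection \ref{sym} for the algebra $\OO$. Let $m<p$, and let $N$ be an $\OO'$-module of finite length supported at the origin. Consider the complex
$$
0\to\bigoplus_{j=0}^mR_{m-j}\otimes N\to R_m\otimes(\OO\otimes_{\OO'}N)\to R_{m+1}\otimes(\OO\otimes_{\OO'}N),
$$
with maps $(c_j)\mapsto\sum f^jc_j$ and $\Phi\mapsto\{f,\Phi\}$. If $N=\F$, then $f$ acts through its image in $B$. As $R$ is a polynomial algebra over $\Sym B^*$, the complex is then exact by Lemma \ref{cent}. Its terms are exact functors of $N$. So it is exact for all such $N$, by induction on the length, and also for $N=E$, which is a union of such modules.

For $N=E$ the kernel of the last map is $\KK_m$. So the differentials $\dd I_{j,\lambda}$, where $1\le j\le n$ and $\lambda$ runs over a basis of $E$, freely generate $\KK$ in degrees less than $n$. By Lemma \ref{euler} and induction on the degree, $R^{\OO}$ coincides in degrees at most $n$ with the polynomial algebra on the $I_{j,\lambda}$. Theorem \ref{th2} now follows from Lemma \ref{inv}.

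\section{Proof of Theorem \ref{th3}}

We may assume that $Q$ is monic of degree $e$ in $z$. By Corollary \ref{cor1} and Example \ref{kle}, either hypothesis on $p$ implies the following facts, and we use nothing else about $p$:
\begin{itemize}
\item[(a)] $p>ne$, $p\nmid d$, and \eqref{old} holds;
\item[(b)] all exponents occurring in $t^\delta\Theta(t^p)$ are greater than $nd+2\delta$.
\end{itemize}
We call a weight {\it low} if it is at most $nd+2\delta$, and {\it high} otherwise. For $j\le n$, the first summand of $\gamma_j$ is low and the second is high.

We will bound the number of generators of $R^A$ from above by restricting to the plane spanned by $x$ and $y$. This plane, and the condition $Q^k\mid H_z$ below, are taken from the characteristic zero computation in \cite{ES1}. The matching lower bound will come from the main theorem of that paper, which says that in characteristic zero $R^A$ is a polynomial algebra whose generators of degree $j$ have Hilbert series $t^{(j-1)d}J(t)$.

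\subsection{A filtration of $A$}

Let $S=\F[x,y,z]$. On the fraction field of $A$ we have the derivations $\partial_x,\partial_y$ dual to $\dd x,\dd y$. Explicitly, $\partial_xH=H_x-Q_xH_z/Q_z$, and similarly for $y$. For $k\ge0$, let $M_k$ be the image in $A$ of $\{H\in S:\ Q^k\mid H_z\}$, and put $M_{-1}=Q_z^{-1}A$. These are $\F[x,y]$-modules, $M_0=A$, and $M_{-1}\,\dd x\wedge\dd y=A\omega$. We give the $2$-form $g\omega$ the weight of $g$.

The derivations $\partial_x,\partial_y$ map $M_k$ to $M_{k-1}$. Indeed, this is clear for $k=0$. If $k\ge1$ and $H_z=Q^kU$, then $\partial_xH=H_x$ in $A$, and
\begin{equation}\label{der}
(H_x)_z=Q^{k-1}(kQ_xU+QU_x).
\end{equation}
So for $k\ge0$ we have de Rham complexes
$$
F_k:\quad M_{k+1}\to M_k\,\dd x\oplus M_k\,\dd y\to M_{k-1}\,\dd x\wedge\dd y .
$$
Let $Y_k=H^2(F_k)$. Every element of $A$ is represented by a polynomial of $z$-degree less than $e$, and such a polynomial can be integrated in $z$. Thus $\Omega^1=A\,\dd x+A\,\dd y+\dd A$, and $Y_0=HP_0(A)$.

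\begin{lemma}\label{Yk}
For $0\le k<n$ we have $h_{Y_k}\le\gamma_{k+1}$, and the map $Y_k\to Y_0$ is surjective in high weights.
\end{lemma}

\begin{proof}
Let $\bar S=S/(Q,Q_z)$. We claim that for $0\le k<n$ the rule $\sigma_k(H)=H_z/Q^k$ defines an isomorphism $M_k/M_{k+1}\to\bar S$.

If $H$ is divisible by exactly the $i$-th power of $Q$, where $1\le i\le k$, then $H_z$ is divisible by exactly the $(i-1)$-st power. So $Q\mid H$ and $Q^k\mid H_z$ imply $Q^{k+1}\mid H$, and $\sigma_k$ is well defined. If $H_z/Q^k=(k+1)Q_zU+QU'$, then $Q^{k+1}$ divides $(H-Q^{k+1}U)_z$. So the kernel is $M_{k+1}$. If $U$ has $z$-degree less than $e$, then $Q^kU$ has $z$-degree at most $ne-1\le p-2$, and can be integrated in $z$. So $\sigma_k$ is onto, and the claim is proved.

We also have the isomorphism $\sigma_{-1}:M_{-1}/M_0\to\bar S$, $g\mapsto-Q_zg$. Each $\sigma_k$ lowers the weight by $kd+c$. By \eqref{der} and the formula for $\partial_x$, the maps induced on $\bar S$ by $\partial_x,\partial_y$ are multiplications by $Q_x,Q_y$, up to a nonzero scalar depending on $k$. Hence, for $1\le k<n$, the quotient $F_{k-1}/F_k$ is the Koszul complex of $Q_x,Q_y$ on $\bar S$.

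This complex has the same cohomology as the Koszul complex of $Q_x,Q_y,Q_z,Q$ on $S$. Since $p\nmid d$, the polynomial $Q$ lies in the ideal $(Q_x,Q_y,Q_z)$, and the three derivatives form a regular sequence. So $H^2$ and $H^1$ of $F_{k-1}/F_k$ are copies of the Jacobi ring, with Hilbert series $t^{(k-1)d}J(t)$ and $t^{kd}J(t)$. The exact sequence
$$
H^1(F_{k-1}/F_k)\to Y_k\to Y_{k-1}\to H^2(F_{k-1}/F_k)\to0
$$
gives both statements by induction, starting from $h_{Y_0}=\gamma_1$.
\end{proof}

\begin{lemma}\label{indep}
Let $m<n$, and let $\lambda_0,\dots,\lambda_m$ be traces such that $\sum_i\lambda_i(x^ig)=0$ for all $g\in A$. If $\lambda_m$ is homogeneous of high weight, then $\lambda_m=0$.
\end{lemma}

\begin{proof}
View the $\lambda_i$ as functionals on $A\omega$. For $H\in M_{m-1}$, take $g\omega=\partial_x^mH\,\dd x\wedge\dd y$. Integrating by parts, we have
$$
x^i\,\partial_x^mH\,\dd x\wedge\dd y\equiv(-1)^m(\partial_x^mx^i)H\,\dd x\wedge\dd y\pmod{\dd(A\,\dd y)} .
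$$
So $m!\,\lambda_m(H\,\dd x\wedge\dd y)=0$. Thus $\lambda_m$ vanishes on the image of $Y_m$, and Lemma \ref{Yk} applies.
\end{proof}

\subsection{Restriction to a plane}

Let $\bar R=\F[\alpha,\beta]$ be the algebra of functions of $f=\alpha x+\beta y$, and denote restriction to this plane by a bar. The weights of $\alpha,\beta$ are $a,b$. Put
$$
\bar\KK=\{\Phi\in\bar R\otimes A^\vee:\ \Phi(\{\alpha x+\beta y,g\})=0\text{ for all }g\in A\}.
$$
This is the kernel of a homogeneous map of free graded $\bar R$-modules. Since $\bar R$ has global dimension $2$, the module $\bar\KK$ is free.

\begin{lemma}\label{upper}
For $m<n$ we have $h_{\bar\KK_m}\le\sum_{k=0}^m\gamma_{k+1}\,h_{\bar R_{m-k}}$.
\end{lemma}

\begin{proof}
Let $C(k,m)$ be the quotient of $(M_{k-1}\,\dd x\wedge\dd y)^{m+1}$ by the tuples
$$
\big(\dd(g_i\,\dd x+g_{i+1}\,\dd y)\big)_{0\le i\le m},\qquad g_0,\dots,g_{m+1}\in M_k.
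$$
We shift the weight of the $i$-th component by $(m-i)a+ib$. Writing $\Phi=\sum\alpha^{m-i}\beta^i\phi_i$ and using
$$
(\{x,g_i\}+\{y,g_{i+1}\})\,\omega=-\dd(g_i\,\dd x+g_{i+1}\,\dd y),
$$
we see that $\bar\KK_m=C(0,m)^\vee$.

The space $C(k,m)$ maps onto $Y_k^{m+1}$. The kernel consists of the classes of tuples $(\dd\eta_i)$ with $\eta_i=u_i\,\dd x+v_i\,\dd y$ and $u_i,v_i\in M_k$. Such a class depends only on $(v_i-u_{i+1})_{0\le i<m}\in M_k^m$. It is zero when $\eta_i=\dd g_i$ with $g_i\in M_{k+1}$, and in that case $v_i-u_{i+1}=\partial_yg_i-\partial_xg_{i+1}$. Multiplying by $\dd x\wedge\dd y$, we see that the kernel is a quotient of $C(k+1,m-1)$, compatibly with weights. (For $m=0$ it is zero.) So
$$
h_{C(k,m)}\le h_{Y_k}h_{\bar R_m}+h_{C(k+1,m-1)},
$$
and the lemma follows from Lemma \ref{Yk}.
\end{proof}

\subsection{End of the proof}

Let $G_j$ be the quotient of $R^A_j$ by the span of products of invariants of positive degree. Let $G'_j$ be the degree $j-1$ part of $\bar\KK/(\alpha,\beta)\bar\KK$. We prove by induction on $j\le n$ that
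\begin{quote}
the map $G_j\to G_j'$, $F\mapsto\overline{\dd F}$, is bijective; $h_{G_j}=\gamma_j$; and in high weights $G_j$ is spanned by the $I_{j,\lambda}$.
\end{quote}
Choose homogeneous invariants $I_\nu$ lifting bases of $G_1,\dots,G_{j-1}$, taking those of high weight to be of the form $I_{i,\lambda}$. By induction, the $\overline{\dd I_\nu}$ are part of a basis of $\bar\KK$, and they generate it in degrees less than $j-1$.

Write $R=\bar R\otimes\Sym N$, where $N\subset A^\vee$ is the annihilator of $x$ and $y$. By the {\it order} we mean the degree in $N$. Taking terms of lowest order shows that the $\dd I_\nu$ are linearly independent over $R$.

{\it Injectivity.} Suppose that $F\in R^A_j$ maps to zero in $G'_j$. Subtracting from $\dd F$ an $R$-linear combination of the $\dd I_\nu$, we obtain an element of $\KK_{j-1}$ whose terms all have positive order. If the lowest order is $i$, then the term of that order lies in $\Sym^iN\otimes\bar\KK_{j-1-i}$. So it too can be removed by subtracting a combination of the $\dd I_\nu$. After finitely many steps we get $\dd F=\sum c_\nu\dd I_\nu$. By Lemma \ref{euler}(i), $F$ is zero in $G_j$.

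{\it Upper bound.} Since $\bar\KK$ is free, $h_{\bar\KK_{j-1}}=\sum_{i\le j}h_{G'_i}h_{\bar R_{j-i}}$. Lemma \ref{upper} and the induction hypothesis give $h_{G'_j}\le\gamma_j$.

{\it Lower bound in low weights.} Use the lift of $Q$ from Subsection \ref{surf}. In each degree and weight, $R^A$ is the kernel of a matrix defined over the Witt vectors. So its dimension is at least the dimension in characteristic zero. In a low weight, the products of invariants are spanned by monomials in those $I_\nu$ which have low weight. By the induction hypothesis and the main theorem of \cite{ES1}, the number of these monomials is the dimension of the space of products in characteristic zero. Hence $h_{G_j}\ge t^{(j-1)d}J(t)$.

{\it Lower bound in high weights.} The traces of high weight have Hilbert series $t^\delta\Theta(t^p)$. Let $\lambda$ be a homogeneous such trace, and suppose that $I_{j,\lambda}$ is zero in $G_j$. Then $\overline{\dd I_{j,\lambda}}$ is a homogeneous $\bar R$-linear combination of the $\overline{\dd I_\nu}$. A generator of low weight and degree $i$ cannot occur in it, since the corresponding term would have weight at most
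$$
id+2\delta+(j-i)\max(a,b)\le nd+2\delta .
$$
Setting $(\alpha,\beta)=(1,0)$, we obtain $j\lambda(x^{j-1}\,\cdot\,)=\sum_{i<j-1}\lambda_i(x^i\,\cdot\,)$ for some traces $\lambda_i$. By Lemma \ref{indep}, $\lambda=0$.

Thus $\gamma_j\le h_{G_j}\le h_{G'_j}\le\gamma_j$, which completes the induction. The differentials of the resulting generators of degree at most $n$ are independent over $R$, as above. By Lemma \ref{euler}(ii), $R^A$ coincides in degrees at most $n$ with the polynomial algebra on these generators. Theorem \ref{th3} follows from Lemma \ref{inv}.

\section{Counterexamples for quotient singularities}

\subsection{Proof of Theorem \ref{th4}}

We obtain the group from a ternary code.

\begin{lemma}\label{code}
There is a constant $C$ such that for each prime $p\ge5$ there exists a $k\times n$ matrix $T$ with entries $\pm1$ and $2\le n\le C\log p$, satisfying the following conditions.

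(i) The rows of $T$ are linearly dependent modulo $p$.

(ii) For every nonzero $u\in\F_3^k$, the vector $uT\in\F_3^n$ has at least two nonzero entries.

(iii) If $u\in\F_3^k$ has at least two nonzero entries, then $uT$ has a zero entry.
\end{lemma}

\begin{proof}
For $y\in\F_p$ put
$$
\varphi(y)=\max_{v\in\F_3}|\cos2\pi(v/3+y/p)|=\cos\big(\tfrac{\pi}{3}\|6y/p\|\big),
$$
where $\|\cdot\|$ is the distance to $\Z$. At least a third of all $y$ satisfy $\|6y/p\|\ge1/4$. So the mean of $\varphi$ is at most $\mu=(2+\cos(\pi/12))/3<1$. Let $k$ be the least integer with $p\mu^k\le1/8$. Then $k=O(\log p)$ and $k\ge9$. Averaging over $c\in\F_p^k$, we find a vector $c$ with
$$
\sum_{\tau\in\F_p^\times}\ \prod_{j=1}^k\varphi(\tau c_j)\le1/8 .
$$
Since $\varphi(0)=1$, this $c$ is nonzero.

Let $x$ be uniformly distributed in $\{\pm1\}^k$. For $u\in\F_3^k$ and $v\in\F_3$, Fourier inversion gives
$$
p\,\mathbb P(c\cdot x=0,\ u\cdot x=v)=\frac13\sum_{\sigma\in\F_3}\sum_{\tau\in\F_p}e^{-2\pi i\sigma v/3}\prod_j\cos2\pi\Big(\frac{\sigma u_j}3+\frac{\tau c_j}p\Big).
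$$
The terms with $\tau=0$ add up to $\mathbb P(u\cdot x=v)$, and the others contribute at most $1/8$ in absolute value. Taking $u=0$ and $v=0$, we get $7/8\le p\,\mathbb P(c\cdot x=0)\le9/8$. So any event $u\cdot x=v$ of probability at least $1/4$ has conditional probability at least $1/9$, given $c\cdot x=0$.

This applies to the event $u\cdot x=1$ if $u\neq0$, because $u\cdot x\ne0$ with probability at least $1/2$, and the values $\pm1$ are equally likely. It applies to the event $u\cdot x=0$ if $u$ has two nonzero entries, because $\pm1\pm1$ takes all values in $\F_3$.

Draw $10k$ independent columns from the conditional distribution. The probability that one of these events occurs for no column is at most $2\cdot3^k(8/9)^{10k}<1$. So some choice of columns realizes them all. Repeat each column twice to get $T$, with $n=20k$. Condition (i) holds because $cT=0$.
\end{proof}

Let $\Lambda\supset6\Z^n$ be the lattice of vectors whose entries all have the same parity, and whose reduction modulo $3$ lies in the row space of $T$. Let
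$$
G=\{g\in\mu_6^n:\ g^\alpha=1\text{ for all }\alpha\in\Lambda\}
$$
act by $x_i\mapsto g_ix_i$, $y_i\mapsto g_i^{-1}y_i$. Both $A$ and $A_{\mathfrak p}$ have a basis of the monomials $x^\beta y^\gamma$ with $\beta-\gamma\in\Lambda$. No standard basis vector $e_i$ lies in $\Lambda$, so $V^G=0$.

Put $w_i=x_iy_i$. As in \cite{EGPRS,Pr}, we describe brackets in terms of monomials. The bracket of two invariant monomials is homogeneous for the grading by $\beta-\gamma$. The brackets of degree zero for this grading are the elements
\begin{equation}\label{rho}
\rho(\alpha,r)=\sum_i\alpha_ir_iw^{r-e_i},\qquad\alpha\in\Lambda,\quad|\alpha_i|\le r_i .
\end{equation}
Indeed, if $\beta+\beta'=\gamma+\gamma'=r$, then $\{x^\beta y^\gamma,x^{\beta'}y^{\gamma'}\}=\rho(\beta-\gamma,r)$.

In characteristic zero, the brackets with the $w_i$ kill all monomials with $\beta\ne\gamma$. The elements $\rho(6e_i,r)$ kill all $w^m$ with some $m_i\ge5$. So $HP_0(A)$ lies in weights at most $8n$. The same argument applies to each $A_K$, and therefore $D\le8n$.

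Let $\mathbf 1=(1,\dots,1)$, and let $U$ be the span of the $n$ monomials $w^{\mathbf 1-e_i}$, which have weight $2n-2$. The element \eqref{rho} can involve $w^{\mathbf1-e_i}$ only if $r=\mathbf1-e_i+e_j$ for some $j$. If $j\ne i$, then $\alpha_i=0$, so all entries of $\alpha$ are even. Thus $\alpha\in\{0,\pm2e_j\}$, and $\alpha=0$ by Lemma \ref{code}(ii). If $j=i$, then $r=\mathbf1$, and either $\alpha=0$ or $\alpha\in\{\pm1\}^n$. In the latter case $\pm\alpha$ is a row of $T$, by Lemma \ref{code}(iii).

So the integer matrix of brackets in weight $2n-2$ is block diagonal, and the block belonging to $U$ has the same row space as $T$. This block has rank $k$ over $\mathbb Q$, by (ii), and smaller rank modulo $p$, by (i). The rank of the other block cannot increase under reduction. Theorem \ref{th4} is proved.

\subsection{Proof of Theorem \ref{th5}}

Let $\zeta$ be a primitive fifth root of unity. Let $V=W\oplus L$, where $W$ has Darboux coordinates $x_j,y_j$, $j\in\Z/5$, and $L$ has Darboux coordinates $u,v$. Let $H$ be the Heisenberg group of order $125$, generated by the maps $x_j\mapsto x_{j+1}$ and $x_j\mapsto\zeta^jx_j$. It acts dually on the $y_j$ and trivially on $L$. The element
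$$
g:\quad x_j\mapsto\zeta^{j^2}x_j,\quad y_j\mapsto\zeta^{-j^2}y_j,\quad u\mapsto\zeta u,\quad v\mapsto\zeta^{-1}v
$$
normalizes $H$. Set $G=H\rtimes\langle g\rangle$. The central element $\kappa\in H$ which multiplies every $x_j$ by $\zeta$ is also central in $G$.

We apply \eqref{quot}. The top de Rham cohomology of a symplectic plane with coordinates $u,v$ is $(uv)^{p-1}\F[u^p,v^p]\,\dd u\wedge\dd v$, and similarly in higher dimension. The weights in $HP_0(A_K)$ are bounded. So for large $p$, the weight $3p+2$ arises only when $\dim V^K=2$, from the tensor product of $HP_0(A_K)[4]$ with the part of the cohomology of weight $3p-2$. There are two cases: $V^K\subset W$, or $V^K=L$ and $K=H$.

In the first case, $\kappa$ acts on this part of the cohomology with eigenvalues $\zeta^{\pm p}$. It acts trivially on $HP_0(A_K)$, since it lies in the flow of the invariant Hamiltonian $\sum x_jy_j$, restricted to the complement of $V^K$. So there are no invariants.

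Now let $K=H$. Because of $\kappa$, an invariant of weight at most $4$ has equal degrees in $x$ and $y$. Also, $A_H[2]$ is spanned by $\sum x_jy_j$. Hence there are no nonzero brackets of weight $4$, and $HP_0(A_H)[4]=A_H[4]$. This space has the basis
$$
\sum_{m\in\Z/5}x_{m+i}x_{m-i}y_{m+j}y_{m-j},\qquad i,j\in\{0,1,2\},
$$
on which $g$ acts by $\zeta^{2(i^2-j^2)}$. So each of $\zeta^{\pm1}$ occurs once, and each of $\zeta^{\pm2}$ occurs twice. On the cohomology of weight $3p-2$, the element $g$ has eigenvalues $\zeta^{\pm p}$. The invariants in the tensor product therefore have dimension $2$ if $p\equiv\pm1\pmod 5$, and dimension $4$ if $p\equiv\pm2\pmod 5$. Theorem \ref{th5} is proved.

\begin{thebibliography}{EGPRS}

\bibitem[AL]{AL} J. Alev and T. Lambre, {\it Comparaison de l'homologie de Hochschild et de l'homologie de Poisson pour une d\'eformation des surfaces de Klein}, Algebra and operator theory (Tashkent, 1997), Kluwer, 1998, 25--38.

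\bibitem[CEJZ]{CEJZ} Y. Chen, P. Etingof, D. Jordan, and M. Zhang, {\it Poisson traces in positive characteristic}, arXiv:1112.6385.

\bibitem[D]{D} M. Demazure, {\it Anneaux gradu\'es normaux}, Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours 37, Hermann, 1988, 35--68.

\bibitem[EGPRS]{EGPRS} P. Etingof, S. Gong, A. Pacchiano, Q. Ren, and T. Schedler, {\it Computational approaches to Poisson traces associated to finite subgroups of $Sp_{2n}(\mathbb C)$}, arXiv:1101.5171.

\bibitem[ES1]{ES1} P. Etingof and T. Schedler, {\it Zeroth Poisson homology of symmetric powers of isolated quasihomogeneous surface singularities}, J. Reine Angew. Math. 667 (2012); arXiv:0907.1715.

\bibitem[ES2]{ES2} P. Etingof and T. Schedler, {\it Poisson traces for symmetric powers of symplectic varieties}, arXiv:1109.4712.

\bibitem[ES3]{ES3} P. Etingof and T. Schedler, {\it Poisson traces and $D$-modules on Poisson varieties}, Geom. Funct. Anal. 20 (2010); arXiv:0908.3868.

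\bibitem[P]{P} A. Premet, {\it Regular derivations of truncated polynomial rings}, arXiv:1405.2426.

\bibitem[Pr]{Pr} N. Proudfoot, {\it Hypertoric Poisson homology in degree zero}, arXiv:1210.2082.

\bibitem[S]{S} S. Skryabin, {\it Invariants of finite group schemes}, arXiv:math/0107019.

\bibitem[W]{W} K. Watanabe, {\it Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. 83 (1981), 203--211.

\end{thebibliography}

\end{document}
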